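\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{Polynomial normal forms and birational structures on Kato manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\m}{\mathfrak m}

\begin{document}

\maketitle

\begin{abstract}
We prove a Poincar\'e-Dulac theorem for contractions with critical points. In every dimension, the contraction attached to a compact complex manifold with a global spherical shell is holomorphically conjugate to a polynomial map. If the manifold is built from blow-ups with smooth centers, the contraction is also conjugate to a Cremona transformation, and the manifold carries a birational structure. This proves Dloussky's conjecture on birational structures for all Kato surfaces.
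\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about \textbf{Kato manifolds}, the compact complex manifolds of dimension $n\geq2$ that contain a global spherical shell. They are never K\"ahler. They include the primary Hopf manifolds and, in dimension two, all the known minimal surfaces of class VII with $b_2>0$.

A Hopf manifold is the orbit space of an invertible contraction. The \textbf{Poincar\'e-Dulac Theorem} makes this contraction polynomial, and so gives the manifold an atlas with polynomial changes of charts. A Kato manifold also comes from a contraction, but this contraction usually collapses a hypersurface to its fixed point. Our goal is to extend both the normal form and the geometric structure to this setting, in all dimensions. The place of the finite dimensional structure groups of the Hopf case is taken by the Cremona group, which leads to \textbf{birational structures} (Section \ref{structures}).

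\subsection{Introduction to Kato manifolds}

The link between normal forms and geometric structures is well understood on Hopf manifolds. McKay and Pokrovskiy \cite{MP10} used normal forms to build locally homogeneous structures on Hopf surfaces, and Boureau \cite{Bou25} did so in every dimension. Ornea and Verbitsky \cite{OV24}, in the non-resonant case, and Madera \cite{Mad25}, in general, went the other way: they constructed a flat Cartan geometry first and deduced the normal form. Their analytic tool, which goes back to Mall \cite{Ma96}, is that a contraction acts compactly on holomorphic tensors.

Kato \cite{Ka78} showed that a manifold with a global spherical shell is obtained by modifying a ball, removing a smaller ball from the result, and gluing the two boundary spheres. The construction produces a contracting germ, the \textbf{Kato germ} (Section \ref{shells}). For surfaces these germs were studied by Dloussky \cite{Dl84}, and polynomial normal forms were found by Dloussky and Oeljeklaus \cite{DO99} and by Favre \cite{Fa00}. In higher dimension, Ruggiero \cite{Ru13} obtained normal forms for large classes of rigid germs, whose iterates have a critical set with normal crossings, and the toric Kato manifolds are studied in \cite{IOPR22}. To our knowledge, no normal form theorem was available for general Kato germs when $n\geq3$.

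Cartan geometries are too rigid for these manifolds. They force every rational curve to move \cite{BM16}, so a Kato surface with $b_2>0$ has none. Dloussky \cite{Dl16} conjectured instead that \emph{every compact non-K\"ahler surface admits a birational structure}. The polynomial normal forms above do not settle this, since they are in general not birational. By explicit computation, Dloussky found birational normal forms for the Kato surfaces whose curves form a cycle with a single branch. He deduced the conjecture for Kato surfaces with $b_2\leq3$.

\subsection{Description of the results}

Our main result is local (Theorem \ref{PD}). Let $F:(\C^n,0)\to(\C^n,0)$ be a contraction with no critical value other than $0$. Suppose that $F$ becomes algebraic after two \emph{unrelated} changes of coordinates, one at the source and one at the target. Then $F$ is conjugate to a polynomial map. If it becomes birational after two such changes, then it is conjugate to a birational map. No assumption is made on the resonances or on the singularities of the critical set.

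This has the following consequences.
\begin{enumerate}
\item Every Kato germ, in every dimension, is conjugate to a polynomial map (Theorem \ref{germs}).
\item If the modification is a composition of blow-ups with smooth centers, the Kato germ is conjugate to a Cremona transformation $f$. The manifold then carries a birational structure, and is generically the orbit space of $f$ in an attracting basin (Theorems \ref{germs} and \ref{atlas}).
\item Every Kato surface carries a birational structure. Dloussky's conjecture therefore holds for every non-K\"ahler surface, except possibly those whose minimal model is of class VII with $b_2>0$ and has no global spherical shell (Corollary \ref{surfaces}). The global spherical shell conjecture, which we neither use nor prove, says that there is no such exception.
\end{enumerate}
Some hypothesis is needed in the second statement: there is a Kato threefold with no birational structure (Proposition \ref{hironaka}).

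The classical proof of the Poincar\'e-Dulac Theorem truncates a Taylor series. This cannot work here, because a Kato germ need not be determined by any of its jets, nor even by its formal class (Example \ref{enoki}). We argue in a Banach space instead. Changes of coordinates that are sufficiently tangent to the identity lift through the contraction, and the lifting operator is compact. The conjugacy class thus has finite codimension among the maps obtained by composing $F$ with a change of coordinates. We then approximate the given change of coordinates by a birational one, following Anders\'en and Lempert \cite{AL92}, and remove the finite dimensional error with finitely many birational transformations. The normal forms obtained in this way are not unique, and we give no explicit bound on their degree.

Section \ref{prelim} recalls the geometric notions, and Section \ref{critical} contains the lifting lemma. In Section \ref{algebraic} we turn algebraic germs into polynomial ones. Section \ref{monoid} provides the birational changes of coordinates. The conjugacy theorem is proved in Section \ref{conjugacy} and applied to Kato manifolds in Section \ref{applications}.

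\section{Geometric preliminaries}\label{prelim}

Throughout, $n\geq2$, and $B_r$ is the open ball of radius $r$ centered at $0\in\C^n$. We write $\mathcal O$ for the ring of holomorphic germs at $0$ and $\m$ for its maximal ideal. A holomorphic map on a domain of $\C^n$ is \textbf{algebraic} if its components are algebraic over the field $\C(z_1,\dots,z_n)$.

\subsection{Birational structures and Nash structures}\label{structures}

\begin{Definition}
A \textbf{birational structure} on a complex manifold is a maximal holomorphic atlas whose changes of charts are locally restrictions of birational transformations of $\PP^n$. A \textbf{Nash structure} is a maximal holomorphic atlas whose changes of charts are locally algebraic.
\end{Definition}

Affine structures, projective structures and the polynomial atlases of Hopf manifolds all define birational structures. On a simply connected manifold, any chart of a birational structure continues to a meromorphic map to $\PP^n$, called a developing map. Indeed, the changes of charts form a locally constant cocycle with values in the Cremona group.

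\begin{Lemma}\label{unique}
Two birational structures, or two Nash structures, on a connected manifold are equal if they agree on a nonempty open set.
\end{Lemma}

\begin{proof}
The set of points near which they agree is open. At a point of its closure, take a chart of each structure, on a common connected domain. The change of charts is birational, or algebraic, on some open subset. By the identity principle it is so on the whole domain. Hence the set is closed.
\end{proof}

\begin{Lemma}\label{lift}
Let $\nu:N'\to N$ be a proper modification of complex manifolds which is an isomorphism over the complement of a finite set.
\begin{enumerate}
\item Every Nash structure on $N$ lifts to a Nash structure on $N'$ in whose charts $\nu$ is algebraic.
\item If $\nu$ is a composition of blow-ups with smooth centers, every birational structure on $N$ lifts to a birational structure on $N'$ in whose charts $\nu$ is birational.
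\end{enumerate}
\end{Lemma}

\begin{proof}
It suffices to work near one point of the finite set. A chart identifies a neighborhood of that point with a ball in $\PP^n$. Replacing the ball by its modification gives a compact manifold $X$ and a modification $X\to\PP^n$.

The manifold $X$ is Moishezon. By Artin's theorem (\cite{Ar70}, Theorem 7.3), $X$ is a smooth algebraic space and $X\to\PP^n$ is a morphism. Its \'etale charts give the Nash structure.

In the second case, the successive centers are compact submanifolds of projective manifolds, so they are algebraic. A variety is called uniformly rational if it is covered by Zariski open sets isomorphic to Zariski open subsets of $\C^n$. This property is preserved by blowing up a smooth center (\cite{Gr89}, 3.5.E; \cite{BB14}, Proposition 2.6). So $X$ is uniformly rational, and these open sets give the birational structure.
\end{proof}

The lifted structure is unique by Lemma \ref{unique}. We denote the lift of $\mathcal S$ by $\nu^*\mathcal S$, and use the same notation for pullbacks by local biholomorphisms.

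\subsection{Global spherical shells}\label{shells}

A \textbf{global spherical shell} in a compact connected complex manifold $M$ is a holomorphic embedding of a neighborhood of the unit sphere of $\C^n$ such that the image of the sphere does not disconnect $M$. We write $B=B_1$.

\begin{Theorem}[Kato \cite{Ka78}; see also \cite{IOPR22}]\label{kato}
If $M$ contains a global spherical shell, there exist
\begin{enumerate}
\item a compact manifold $X$ and a modification $\pi:X\to\PP^n$ which is an isomorphism over the complement of a finite set $S\subset B$,
\item an embedding $\sigma$ of a ball $B'\supset\overline B$ into $X$, with image relatively compact in $\pi^{-1}(B)$,
\end{enumerate}
such that $M$ is obtained from $\pi^{-1}(\overline B)\setminus\sigma(B)$ by gluing the two boundary spheres with the map $\sigma\circ\pi$.
\end{Theorem}

The map $F=\pi\circ\sigma$ sends $B'$ into a compact subset of $B$. By the Earle-Hamilton theorem \cite{EH70}, its iterates converge uniformly to a fixed point. Using a projective automorphism of $B$, we move this point to $0$. The germ of $F$ at $0$ is the \textbf{Kato germ} of the pair $(\pi,\sigma)$. The eigenvalues of $d_0F$ have modulus less than $1$, and the critical values of $F$ lie in $S$.

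When $n=2$, the modification $\pi$ is a composition of blow-ups of points.

\section{Critical values of a contraction}\label{critical}

From now on, a \textbf{germ} is a holomorphic germ $G:(\C^n,0)\to(\C^n,0)$ whose Jacobian determinant $J_G$ is not identically zero.

\begin{Definition}
A germ $G$ is a \textbf{contraction} if the eigenvalues of $d_0G$ have modulus less than $1$; the eigenvalue $0$ is allowed. It has an \textbf{isolated critical value} if $G=0$ on $\{J_G=0\}$.

Two germs $G,G'$ are \textbf{equivalent} if $G'=\chi\circ G\circ\tau$ for invertible germs $\chi,\tau$. They are \textbf{right equivalent} if one can take $\chi=\id$, and \textbf{conjugate} if one can take $\chi=\tau^{-1}$.
\end{Definition}

Having an isolated critical value is invariant under equivalence. Invertible contractions and Kato germs are contractions with an isolated critical value.

\begin{Example}\label{enoki}
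Let $0<|\lambda|<1$ and $k\geq2$. Consider the Kato germs of Enoki type
$$F(z,w)=(\lambda z,zw),\qquad F_k(z,w)=(\lambda z,zw+z^k).$$
The graph $w=h(z)$ is invariant under $F_k$ if and only if $h(\lambda z)=zh(z)+z^k$. The only formal solution is
$$h(z)=\sum_{j\geq k}\lambda^{-(k+(k+1)+\dots+j)}z^j,$$
and it diverges. The substitution $w\mapsto w-h(z)$ conjugates $F_k$ to $F$ formally. There is no holomorphic conjugacy, since $F$ has an invariant smooth curve tangent to the $\lambda$-eigenspace and $F_k$ has none.
\end{Example}

The next lemma is a form of Tougeron's implicit function theorem \cite{To68}.

\begin{Lemma}\label{tougeron}
Let $G$ be a germ and $J=J_G$. There is a holomorphic map $\Lambda(y,w)$, defined near $(0,0)\in\C^n\times\C^n$, such that $\Lambda(y,0)=0$ and
$$G\big(y+J(y)\Lambda(y,w)\big)=G(y)+J(y)^2w.$$
\end{Lemma}

\begin{proof}
Write $G(y+h)=G(y)+d_yG\,h+Q(y,h)(h,h)$, where $Q$ is holomorphic with values in bilinear maps. Let $A(y)$ be the adjugate of $d_yG$, so that $d_yG\,A(y)=J(y)\,\mathrm{Id}$. By the implicit function theorem, the equation
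$$v=A(y)\big(w-Q(y,J(y)v)(v,v)\big)$$
has a unique small solution $v=\Lambda(y,w)$, which vanishes for $w=0$. Applying $J(y)\,d_yG$ to both sides gives the formula.
\end{proof}

\begin{Corollary}\label{determinacy}
Let $G$ be a germ and $J=J_G$.
\begin{enumerate}
\item If $J(0)=0$ and $G'\equiv G$ modulo $J^3\mathcal O$, then $G'$ is right equivalent to $G$.
\item If $G$ has an isolated critical value, there is $k\geq2$ such that $J^3$ divides all the monomials $G^\alpha$ with $|\alpha|=k$. If moreover $\chi\equiv\id$ modulo $\m^k$, then $\chi\circ G$ is right equivalent to $G$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In the first case, $w=(G'-G)/J^2$ vanishes at $0$. So $\tau(y)=y+J(y)\Lambda(y,w(y))$ is tangent to the identity, and $G'=G\circ\tau$.

The second statement is trivial if $J(0)\neq0$. Otherwise, the components of $G$ lie in the radical of $J\mathcal O$ by the Nullstellensatz, which gives $k$. Then $\chi\circ G\equiv G$ modulo $J^3\mathcal O$.
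\end{proof}

\section{Polynomial representatives of algebraic germs}\label{algebraic}

This section involves no dynamics. The first step of the proof below is a generic projection argument, of the kind used in Quillen's presentation lemma \cite{Qu73} and by Bochnak and Kucharz \cite{BK84} for Nash sets. The second step pushes the poles of the resulting rational map away from its critical hypersurface.

\begin{Theorem}\label{polynomial}
Every algebraic germ is right equivalent to a polynomial germ.
\end{Theorem}

\begin{proof}
Let $G$ be an algebraic germ. If it is invertible, it is right equivalent to the identity. So we assume $J_G(0)=0$. Let $R$ be the local ring of rational functions regular at $0$.

\medskip
\noindent\emph{Step 1: a rational representative.} By the description of algebraic germs due to Artin and Mazur \cite{AM65}, there are a smooth irreducible affine variety $Y$, a point $y\in Y$, an \'etale map $e:(Y,y)\to(\C^n,0)$ and a regular map $g:Y\to\C^n$ with $g=G\circ e$ near $y$. Let $j$ be the Jacobian determinant of $g$ with respect to $e$. It is a nonzero regular function, and $j(y)=0$.

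Embed $Y$ as a closed subvariety of $\C^N$, with $y=0$. A generic linear map $q:\C^N\to\C^n$ is finite on $Y$ and \'etale at $y$. Its kernel meets $\{j=0\}$ only at $y$, because the cone over $\{j=0\}$ with vertex $y$ has dimension at most $n$.

Consider the finite $R$-module
$$\mathcal M=\big(\C[Y]/(j^3)\big)\otimes_{\C[z]}R,$$
where $\C[z]$ acts through $q$. Its fiber at the maximal ideal is $\C[Y]/(j^3,q_1,\dots,q_n)=\C$. By Nakayama's lemma, $\mathcal M$ is generated by $1$. Hence there is $G_1\in R^n$ such that $G_1\circ q\equiv g$ modulo $j^3$ near $y$.

The germ $g\circ q^{-1}$ is right equivalent to $G$, and its Jacobian is $j\circ q^{-1}$ times a unit. By Corollary \ref{determinacy}, $G_1$ is right equivalent to $G$.

\medskip
\noindent\emph{Step 2: removing the poles.} Let $H$ be a common denominator of the components of $G_1$, with $H(0)\neq0$. Write $J_{G_1}$ as a unit of $R$ times a polynomial $a$ whose irreducible factors all vanish at $0$. Then $a$ and $H$ are coprime, so $\{a=H=0\}$ has dimension at most $n-2$. It does not contain $0$.

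After a generic linear change of the source coordinates $z=(z',z_n)$, the $z_n$-axis misses this set, and we may take $a$ monic in $z_n$, of degree $d\geq1$. The resultant $\rho(z')$ of $a$ and $H$ with respect to $z_n$ belongs to the ideal $(a,H)$, and $\rho(0)\neq0$. Therefore $H$ is invertible in $\C[z,1/\rho]/(a^3)$. We obtain $G_2\in\C[z,1/\rho]^n$ with $G_1\equiv G_2$ modulo $a^3R$.

Now put
$$\vartheta(z',z_n)=\Big(z',\ z_n+\frac1{\rho(z')}-\frac1{\rho(0)}\Big).$$
This is an invertible germ, and composition with $\vartheta$ preserves $\C[z,1/\rho]$. As $a$ is monic, $\tilde a=\rho^d\cdot(a\circ\vartheta)$ is a polynomial congruent to $1$ modulo $\rho$. So $\rho$ is invertible in $\C[z]/(\tilde a^3)$, and $G_2\circ\vartheta$ is congruent to a polynomial map $G_3$ modulo $\tilde a^3R$.

The Jacobian of $G_1\circ\vartheta$ is $\tilde a$ times a unit, and $G_1\circ\vartheta\equiv G_3$ modulo $\tilde a^3R$. By Corollary \ref{determinacy}, $G_3$ is right equivalent to $G_1\circ\vartheta$, hence to $G$.
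\end{proof}

\section{The monoid of birational polynomial transformations}\label{monoid}

Let $\mathcal B$ be the set of polynomial maps $P:\C^n\to\C^n$ which are birational, fix $0$, and have invertible differential at $0$. It is stable under composition. We show that it is large, by adapting the arguments of Anders\'en and Lempert \cite{AL92}.

An \textbf{elementary field} of degree $d\geq1$ is a vector field
$$\xi(z)=\lambda(z)^{d-1}\mu(z)\,b,$$
where $b\in\C^n$ and $\lambda,\mu$ are linear forms with $\lambda(b)=0$. The map $\id+t\xi$ acts affinely on each line parallel to $b$, and bijectively on the generic one if $d\geq2$ or if $t$ is small. In these cases it belongs to $\mathcal B$.

\begin{Lemma}\label{span}
Every polynomial vector field vanishing at $0$ is a sum of elementary fields. For every invertible germ $\chi$ and every $k$, there is $P\in\mathcal B$ with $P\equiv\chi$ modulo $\m^k$.
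\end{Lemma}

\begin{proof}
By Pieri's formula, the $GL(n,\C)$-module of homogeneous vector fields of degree $d\geq1$ is the sum of two irreducible submodules. One of them consists of the fields with zero divergence. The span of the elementary fields of degree $d$ is a submodule. It contains $z_1^d\,\partial_2$, whose divergence is zero, and $z_1^{d-1}z_2\,\partial_2$, whose divergence is not. Hence it is the whole module.

For the second statement, start from $P=d_0\chi$. Then correct the terms of degree $2,3,\dots,k-1$ in turn, by composing with maps $\id+\xi$, where $\xi$ is elementary of that degree.
\end{proof}

\begin{Lemma}\label{dense}
Let $\tau$ be a germ tangent to the identity. For every sufficiently small $r$, the map $\tau$ is a uniform limit on $\overline B_r$ of elements of $\mathcal B$.
\end{Lemma}

\begin{proof}
The germs $\tau_s(z)=\tau(sz)/s$, for $s\in[0,1]$, join $\tau_0=\id$ to $\tau$. They form the flow of the time-dependent field $V_s=(\partial_s\tau_s)\circ\tau_s^{-1}$, which vanishes at $0$. For small $r$, the field is holomorphic near $[0,1]\times\overline B_{4r}$, and $\tau_s(\overline B_r)\subset B_{2r}$ for all $s$.

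The Taylor polynomials of $V_s$ in $z$ converge to it uniformly on $[0,1]\times\overline B_{3r}$. By Gronwall's lemma, their time one maps converge to $\tau$ on $\overline B_r$.

By Lemma \ref{span}, such a Taylor polynomial reads $\sum_{i=1}^Nc_i(s)\xi_i$, with elementary fields $\xi_i$ and smooth functions $c_i$. For large $m$, the maps
$$E_{l,m}=\Big(\id+\frac{c_N(l/m)}m\xi_N\Big)\circ\dots\circ\Big(\id+\frac{c_1(l/m)}m\xi_1\Big),\qquad 0\leq l<m,$$
belong to $\mathcal B$. They equal $\id+\frac1m\sum_ic_i(l/m)\xi_i+O(m^{-2})$ on $\overline B_{3r}$. By the convergence of Euler's method, $E_{m-1,m}\circ\dots\circ E_{0,m}$ tends to the time one map uniformly on $\overline B_r$.
\end{proof}

\section{A Poincar\'e-Dulac theorem with critical points}\label{conjugacy}

\subsection{The conjugacy equation}

\begin{Theorem}\label{main}
Let $G$ be a germ with an isolated critical value, and let $\tau$ be an invertible germ such that $G\circ\tau$ is a contraction. Then $G\circ\tau$ is conjugate to $G\circ P$ for some $P\in\mathcal B$.
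\end{Theorem}

\begin{proof}
\emph{Step 1: the Banach spaces.} Replacing $(G,\tau)$ by $(G\circ L,L^{-1}\circ\tau)$, where $L=d_0\tau$, we assume that $\tau$ is tangent to the identity. Then $G$ is a contraction. After a linear conjugation, $\|d_0G\|<\theta$ for some $\theta<1$. Fix $a\in(1,2)$ with $a\theta<1$.

Let $J=J_G$, and let $\Lambda$ and $k$ be given by Lemma \ref{tougeron} and Corollary \ref{determinacy}. Choose $r>0$ so small that Lemma \ref{dense} applies and that:
\begin{itemize}
\item $|G(y)|\leq\theta|y|$ on $B_{2r}$, and the functions $c_\alpha=G^\alpha/J^2$, for $|\alpha|=k$, are holomorphic and bounded there;
\item $\Lambda(y,w)$ is holomorphic and bounded for $y\in B_{2r}$ and $w$ small;
\item $\tau$ and $\tau^{-1}$ are holomorphic on $B_{2r}$, $d\tau$ is invertible there, and $\tau(\overline B_r)\subset B_{ar}$.
\end{itemize}
For $l\geq1$, let $\mathcal A_l$ be the space of continuous maps $\overline B_r\to\C^n$ which are holomorphic in $B_r$ and vanish to order at least $l$ at $0$. Let $\mathcal H$ be the space of bounded holomorphic maps $B_{ar}\to\C^n$. Both carry the supremum norm.

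\medskip
\noindent\emph{Step 2: lifting changes of coordinates.} Taylor's formula writes every $u\in\mathcal A_k$ as
$$u(z)=\sum_{|\alpha|=k}z^\alpha u_\alpha(z),\qquad u_\alpha(z)=\frac k{\alpha!}\int_0^1(1-s)^{k-1}\,\partial^\alpha u(sz)\,ds.$$
Thus $u\circ G=J^2w_u$ on $B_{ar}$, where
$$w_u=\sum_{|\alpha|=k}c_\alpha\cdot(u_\alpha\circ G).$$
Since $G(B_{ar})\subset B_{a\theta r}$ is relatively compact in $B_r$, Montel's theorem shows that the linear operator $u\mapsto w_u$ from $\mathcal A_k$ to $\mathcal H$ is compact.

For small $u$, define $\hat u\in\mathcal H$ by $\hat u(y)=J(y)\Lambda(y,w_u(y))$. Lemma \ref{tougeron} gives
\begin{equation}\label{eqlift}
G\circ(\id+\hat u)=(\id+u)\circ G.
\end{equation}
The map $u\mapsto\hat u$ is holomorphic and sends $0$ to $0$. Its differential $K$ at $0$ factors through $u\mapsto w_u$, so it is compact. Moreover $\hat u(0)=0$, because $J(0)^2w_u(0)=0$.

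\medskip
\noindent\emph{Step 3: a Fredholm equation.} For $u\in\mathcal A_k$ small and $Q\in\mathcal A_1$ close to $\tau$, put
$$\Phi(u,Q)=\tau\circ(\id+u)-(\id+\hat u)\circ Q\ \in\mathcal A_1.$$
In both compositions, the inner map takes its values in a compact subset of the domain of the outer one. By the Cauchy estimates, $\Phi$ is a holomorphic map between Banach spaces. We have $\Phi(0,\tau)=0$.

If $\Phi(u,Q)=0$, then \eqref{eqlift} gives
$$(G\circ\tau)\circ(\id+u)=G\circ(\id+\hat u)\circ Q=(\id+u)\circ(G\circ Q).$$
As $k\geq2$, the germ $\id+u$ is invertible, and $G\circ\tau$ is conjugate to $G\circ Q$. So it suffices to find a zero of $\Phi$ with $Q\in\mathcal B$.

The partial differential of $\Phi$ in $u$ at $(0,\tau)$ is
$$T:\mathcal A_k\to\mathcal A_1,\qquad Tu=d\tau\cdot u-(Ku)\circ\tau.$$
Multiplication by $d\tau$ is an automorphism of $\mathcal A_k$, which is closed and of finite codimension in $\mathcal A_1$. The second term is compact. Hence $T$ is a Fredholm operator.

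\medskip
\noindent\emph{Step 4: filling the cokernel.} The maps $\xi\circ\tau$, with $\xi$ a polynomial field vanishing at $0$, are dense in $\mathcal A_1$. Indeed, polynomial maps are dense in $\mathcal A_1$. If $p$ is one of them, then $p\circ\tau^{-1}$ is holomorphic on $B_{2r}$, so it is a uniform limit of its Taylor polynomials on $B_{ar}$.

The image of $T$ is closed and of finite codimension. By Lemma \ref{span}, there are therefore elementary fields $\xi_1,\dots,\xi_N$ such that the maps $\xi_i\circ\tau$ span a complement to it. For small $t\in\C^N$, let
$$\Psi_t=(\id+t_N\xi_N)\circ\dots\circ(\id+t_1\xi_1)\in\mathcal B,$$
and consider the equation
\begin{equation}\label{eqfinal}
\Phi(u,\Psi_t\circ Q)=0.
\end{equation}
At $(u,t,Q)=(0,0,\tau)$, the partial differential of its left side in $(u,t)$ is
$$(u,t)\longmapsto Tu-\sum_{i=1}^Nt_i\,\xi_i\circ\tau.$$
This operator is onto and has finite dimensional kernel. By the implicit function theorem, \eqref{eqfinal} has a small solution $(u,t)$ for \emph{every} $Q\in\mathcal A_1$ close enough to $\tau$.

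By Lemma \ref{dense}, we can take such a $Q$ in $\mathcal B$. Then $P=\Psi_t\circ Q$ belongs to $\mathcal B$, and $\Phi(u,P)=0$.
\end{proof}

\begin{Remark}
The outer map $\tau$ in the definition of $\Phi$ can be treated as one more parameter in the implicit function theorem. A single $Q\in\mathcal B$ then serves for all germs $\tau'$ uniformly close to $\tau$ on $B_{2r}$: the germ $G\circ\tau'$ is conjugate to $G\circ\Psi_t\circ Q$, with $t$ holomorphic in $\tau'$. All these germs thus have normal forms in one finite dimensional family. For Hopf manifolds, such families were described by Haefliger \cite{Ha85}.
\end{Remark}

\subsection{Normal forms}

\begin{Theorem}\label{PD}
Let $F$ be a contraction of $(\C^n,0)$ with an isolated critical value.
\begin{enumerate}
\item $F$ is conjugate to a polynomial map if and only if it is equivalent to an algebraic germ.
\item $F$ is conjugate to a birational map if and only if it is equivalent to the germ of a birational map. The same holds for birational polynomial maps.
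\end{enumerate}
\end{Theorem}

\begin{proof}
The conditions are clearly necessary. Suppose $F=\chi\circ G\circ\tau$. In the first case we may take $G$ polynomial, by Theorem \ref{polynomial}. The germ $F$ is conjugate to $G\circ(\tau\circ\chi)$, hence to $G\circ P$ for some $P\in\mathcal B$, by Theorem \ref{main}. If $G$ is polynomial, or birational, so is $G\circ P$.
\end{proof}

\begin{Example}
The condition in the first statement is not automatic. The contraction
$$F(x,y,z)=\tfrac12\big(x,\ xy,\ x(e^y-1)+x^2z\big)$$
has Jacobian $x^3/8$. It has an isolated critical value, and is injective off $\{x=0\}$. The direction $[F]\in\PP^2$ extends holomorphically to the critical set, and maps it onto the transcendental arc $[1:y:e^y-1]$. An equivalence changes this arc only by a projective transformation. For an algebraic germ, the arc would lie in an algebraic curve. So $F$ is not conjugate to any algebraic germ.
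\end{Example}

\section{Geometric structures on Kato manifolds}\label{applications}

We return to the notation of Section \ref{shells}, and set $p=\sigma(0)\in X$.

\subsection{Kato germs}

\begin{Theorem}\label{germs}
Let $F=\pi\circ\sigma$ be a Kato germ, in any dimension $n\geq2$.
\begin{enumerate}
\item $F$ is conjugate to a polynomial map.
\item $F$ is conjugate to a birational map if and only if some bimeromorphic map $\iota:\PP^n\dashrightarrow X$ is a local biholomorphism at $0$ with $\iota(0)=p$.
\item This is the case if $\pi$ is a composition of blow-ups with smooth centers. If the centers are points, and in particular if $n=2$, then $F$ is conjugate to a birational polynomial map.
\end{enumerate}
\end{Theorem}

\begin{proof}
We know that $F$ is a contraction with an isolated critical value. It is equivalent to the expression of $\pi$ in any chart of $X$ centered at $p$.

By Lemma \ref{lift}, there is always such a chart in which $\pi$ is algebraic. If the centers are smooth, there is one in which $\pi$ is birational. If they are points, the standard charts write the germ of $\pi$ as a composition of affine automorphisms and of maps $(y_1,y_1y_2,\dots,y_1y_n)$, which is a birational polynomial map. If $\iota$ is as in the second statement, then $F$ is right equivalent to the birational map $\pi\circ\iota$. In each case Theorem \ref{PD} applies.

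Conversely, suppose that $F=\chi\circ f\circ\chi^{-1}$ with $f$ birational. Take $k$ as in Corollary \ref{determinacy} for the germ $F$, and take $P\in\mathcal B$ with $P\equiv\chi$ modulo $\m^k$ (Lemma \ref{span}). Then
$$P\circ f=(P\circ\chi^{-1})\circ F\circ\chi=F\circ\tau$$
for some invertible germ $\tau$. The bimeromorphic map $\iota=\pi^{-1}\circ P\circ f$ equals $\sigma\circ\tau$ near $0$, as required.
\end{proof}

\subsection{Construction of the atlas}

Let $W=\pi^{-1}(\overline B)\setminus\sigma(\overline B)$. The infinite cyclic covering $\widetilde M$ defined by the shell is, as a set, $W\times\mathbb Z$. The outer boundary of $W\times\{l+1\}$ is attached to $W\times\{l\}$ by $\sigma\circ\pi$. The deck group is generated by $\gamma(x,l)=(x,l+1)$.

\begin{Theorem}\label{atlas}
Every Kato manifold $M$ carries a Nash structure.

Assume that $\pi$ is a composition of blow-ups with smooth centers, and let $f$ be a birational map conjugate to the Kato germ. Then $M$ carries a birational structure, with a developing map $D:\widetilde M\dashrightarrow\PP^n$ such that $D\circ\gamma=f\circ D$. After removing countably many local analytic sets of positive codimension on each side, $D$ is a bijection onto the basin of attraction of $0$ for $f$.
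\end{Theorem}

\begin{proof}
We treat both kinds of structure at once. By Theorem \ref{germs}, there are a connected neighborhood $U\subset B$ of $0$ with $F(U)\subset U$, and a chart $\varphi$ on $U$, such that $\varphi\circ F=f\circ\varphi$. Here $f$ is polynomial in the Nash case and birational in the other. Let $\mathcal S_0$ be the structure on $U$ defined by $\varphi$.

By Lemma \ref{lift}, structures can be pulled back by $F=\pi\circ\sigma$. Near a non-critical point of $U$, the structure $F^*\mathcal S_0$ has the chart $f\circ\varphi$, which is compatible with $\varphi$. By Lemma \ref{unique}, $F^*\mathcal S_0=\mathcal S_0$ on $U$.

For large $m$ we have $F^m(B')\subset U$. The structure $\mathcal S=(F^m)^*\mathcal S_0$ on $B'$ extends $\mathcal S_0$, so it does not depend on $m$, and $F^*\mathcal S=\mathcal S$. Consequently
$$(\sigma\circ\pi)^*\pi^*\mathcal S=\pi^*F^*\mathcal S=\pi^*\mathcal S.$$
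The gluing map preserves $\pi^*\mathcal S$, which therefore descends to $M$.

In the birational case, define
$$D(x,l)=f^{\,l-m}\circ\varphi\circ F^m\circ\pi(x),\qquad m\text{ large}.$$
This meromorphic map is independent of $m$, is compatible with the gluings, and satisfies $D\circ\gamma=f\circ D$. Locally it differs from a chart by a birational map, so it is a developing map.

Remove from $\PP^n$ the points at which some $f^j$, $j\in\mathbb Z$, is not a local biholomorphism. Remove also the $f$-orbits of the points $\varphi(F^m(s))$, for $s\in S\cup\{0\}$ and $m$ large. The map $f$ permutes the remaining points. Remove from $\widetilde M$ the points $(x,l)$ such that $\varphi(F^m(\pi(x)))$ has been removed for large $m$. Then $D$ sends the remaining points of $\widetilde M$ to remaining points of the basin.

Conversely, let $y$ be a remaining point of the basin. Choose $m\geq0$ and $z\in U$ with $f^m(y)=\varphi(z)$. The backward and forward $F$-orbits of $z$ avoid $S\cup\{0\}$. A point outside $S$ has at most one preimage under $F$, and $\bigcap_jF^j(\overline B)=\{0\}$. Hence $z=F^j(z_0)$ for a unique $j\geq0$ and a unique $z_0\in\overline B\setminus F(\overline B)$, and $z_0$ is the only point of the full orbit of $z$ in that set. It follows that $(\pi^{-1}(z_0),j-m)$ is the only remaining point of $\widetilde M$ sent to $y$.
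\end{proof}

\subsection{Non-K\"ahler surfaces}

\begin{Corollary}\label{surfaces}
Every Kato surface carries a birational structure. More generally, a compact non-K\"ahler surface carries a birational structure, unless possibly its minimal model is of class VII with $b_2>0$ and contains no global spherical shell.
\end{Corollary}

\begin{proof}
The first statement is the case $n=2$ of Theorem \ref{atlas}. For the second, Lemma \ref{lift} reduces us to minimal surfaces. A minimal non-K\"ahler surface has odd first Betti number, and is a Kodaira surface, a properly elliptic surface or a surface of class VII \cite{BHPV}. The first two kinds admit affine structures \cite{IKO80,Kl98}.

A surface of class VII with $b_2=0$ is an Inoue surface or a Hopf surface, by Bogomolov's theorem \cite{Te94}. Inoue surfaces are affine. Hopf surfaces, primary or secondary, have an atlas whose changes of charts are polynomial automorphisms (\cite{Bou25}, Theorem 1). The remaining case is that of class VII with $b_2>0$, where the first statement applies as soon as there is a global spherical shell.
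\end{proof}

\subsection{A threefold without birational structure}

We use Hironaka's construction (\cite{Har77}, Appendix B, Example 3.4.2). Blow up $0\in\PP^3$, and take a nodal cubic $C$ in the exceptional plane. Blow up $C$ away from its node. Near the node, blow up one branch and then the strict transform of the other. This gives a modification $\pi:X\to\PP^3$ with $S=\{0\}$.

The fiber over the node consists of two rational curves $\ell$ and $\ell'$. Inside $\pi^{-1}(0)$, the fiber over a general point of $C$ is homologous to $\ell+\ell'$ along one branch, and to $\ell'$ along the other. So $\ell$ is homologous to zero in $\pi^{-1}(0)$.

\begin{Proposition}\label{hironaka}
Let $\sigma$ be an embedding as in Theorem \ref{kato}, for this modification.
\begin{enumerate}
\item If $\sigma(0)\in\ell$, the Kato germ is conjugate to a polynomial map, but not to a birational map.
\item If the image of $\sigma$ is disjoint from $\pi^{-1}(0)$, the Kato manifold has no birational structure.
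\end{enumerate}
\end{Proposition}

\begin{proof}
Let $N=\pi^{-1}(B_\varepsilon)$. We claim that no meromorphic map $D:N\dashrightarrow\PP^3$ is a local biholomorphism at a point $x\in\ell$. Otherwise, choose a plane $L$ through $D(x)$ which does not contain the image of the germ of $\ell$ at $x$. The effective divisor $D^*L$ meets $\ell$ and does not contain it. Its intersection number with $\ell$ is then positive, although $\ell$ is homologous to zero in $N$. This proves the claim.

The first statement follows from Theorem \ref{germs}, by applying the claim to $\iota^{-1}$. In the second case, $N$ embeds in the Kato manifold for small $\varepsilon$. It is simply connected, since the complement of a hypersurface in it is a punctured ball. A chart of a birational structure at a point of $\ell$ would continue to a developing map on $N$, contradicting the claim.
\end{proof}

\begin{thebibliography}{99}
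\footnotesize

\bibitem{AL92} E. Anders\'en, L. Lempert, On the group of holomorphic automorphisms of $\C^n$, \emph{Invent. Math.} 110 (1992), 371--388.

\bibitem{Ar70} M. Artin, Algebraization of formal moduli II. Existence of modifications, \emph{Ann. of Math.} 91 (1970), 88--135.

\bibitem{AM65} M. Artin, B. Mazur, On periodic points, \emph{Ann. of Math.} 81 (1965), 82--99.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{BM16} I. Biswas, B. McKay, Holomorphic Cartan geometries and rational curves, arXiv:1005.1472.

\bibitem{BK84} J. Bochnak, W. Kucharz, Local algebraicity of analytic sets, \emph{J. Reine Angew. Math.} 352 (1984), 1--14.

\bibitem{BB14} F. Bogomolov, C. B\"ohning, On uniformly rational varieties, \emph{Amer. Math. Soc. Transl. Ser. 2} 234 (2014), 33--48.

\bibitem{Bou25} P. Boureau, Normal forms and geometric structures on Hopf manifolds, arXiv:2501.10346.

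\bibitem{Dl84} G. Dloussky, Structure des surfaces de Kato, \emph{M\'em. Soc. Math. France} 14 (1984).

\bibitem{Dl16} G. Dloussky, Special birational structures on non-K\"ahler complex surfaces, \emph{J. Math. Pures Appl.} 106 (2016), 76--122.

\bibitem{DO99} G. Dloussky, K. Oeljeklaus, Vector fields and foliations on compact surfaces of class VII$_0$, \emph{Ann. Inst. Fourier} 49 (1999), 1503--1545.

\bibitem{EH70} C. Earle, R. Hamilton, A fixed point theorem for holomorphic mappings, \emph{Proc. Sympos. Pure Math.} 16 (1970), 61--65.

\bibitem{Fa00} C. Favre, Classification of 2-dimensional contracting rigid germs and Kato surfaces I, \emph{J. Math. Pures Appl.} 79 (2000), 475--514.

\bibitem{Gr89} M. Gromov, Oka's principle for holomorphic sections of elliptic bundles, \emph{J. Amer. Math. Soc.} 2 (1989), 851--897.

\bibitem{Ha85} A. Haefliger, Deformations of transversely holomorphic flows on spheres and deformations of Hopf manifolds, \emph{Compositio Math.} 55 (1985), 241--251.

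\bibitem{Har77} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{IKO80} M. Inoue, S. Kobayashi, T. Ochiai, Holomorphic affine connections on compact complex surfaces, \emph{J. Fac. Sci. Univ. Tokyo} 27 (1980), 247--264.

\bibitem{IOPR22} N. Istrati, A. Otiman, M. Pontecorvo, M. Ruggiero, Toric Kato manifolds, \emph{J. \'Ec. polytech. Math.} 9 (2022), 1347--1395.

\bibitem{Ka78} Ma. Kato, Compact complex manifolds containing ``global'' spherical shells I, \emph{Proc. Int. Symp. Algebraic Geometry (Kyoto, 1977)}, Kinokuniya, 1978, 45--84.

\bibitem{Kl98} B. Klingler, Structures affines et projectives sur les surfaces complexes, \emph{Ann. Inst. Fourier} 48 (1998), 441--477.

\bibitem{Mad25} M. Madera, Holomorphic geometric structures on Hopf manifolds, arXiv:2501.11364.

\bibitem{Ma96} D. Mall, Contractions, Fredholm operators and the cohomology of vector bundles on Hopf manifolds, \emph{Arch. Math.} 66 (1996), 71--76.

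\bibitem{MP10} B. McKay, A. Pokrovskiy, Locally homogeneous structures on Hopf surfaces, \emph{Indiana Univ. Math. J.} 59 (2010), 1491--1540.

\bibitem{OV24} L. Ornea, M. Verbitsky, Mall bundles and flat connections on Hopf manifolds, arXiv:2205.14062.

\bibitem{Qu73} D. Quillen, Higher algebraic $K$-theory I, \emph{Lecture Notes in Math.} 341, Springer, 1973, 85--147.

\bibitem{Ru13} M. Ruggiero, Contracting rigid germs in higher dimensions, \emph{Ann. Inst. Fourier} 63 (2013), 1913--1950.

\bibitem{Te94} A. Teleman, Projectively flat surfaces and Bogomolov's theorem on class VII$_0$ surfaces, \emph{Internat. J. Math.} 5 (1994), 253--264.

\bibitem{To68} J.-C. Tougeron, Id\'eaux de fonctions diff\'erentiables I, \emph{Ann. Inst. Fourier} 18 (1968), 177--240.

\end{thebibliography}

\end{document}
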